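\documentclass[aps,prl,reprint,nobibnotes]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Quantum-limited generalized measurement of coupled condensates\\ with logarithmic atom loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Outcoupling atoms from two tunnel-coupled condensates gives a joint readout of number imbalance and relative phase at the quantum limit, but it has so far consumed a finite fraction of the gas. We show that this loss can be reduced exponentially, and we determine how far. If the antisymmetric mode holds few atoms, one mode-selective pulse approaches the same noise level while removing a number of atoms that does not grow with the atom number $N$. For an arbitrary, possibly entangled state of $N$ atoms in $d$ modes, outcoupling, counting and feedback realize the quantum-limited phase-space measurement of any strength, including its post-measurement state, to any fixed accuracy in diamond norm. This removes at most $4(d-1)\ln N+O(1)$ atoms on average. Every scheme of this type with vanishing error must remove $(1-o(1))(d-1)\ln N$ atoms, and a number proportional to $N$ if it uses no feedback.
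\end{abstract}

\maketitle

Unequal-time correlations of a quantum simulator call for a readout that can be applied while the system keeps evolving. Generalized measurements offer a route to this goal. Part of the system is moved to empty auxiliary modes and detected there, so that noncommuting observables can be recorded together \cite{kunkel}. For two tunnel-coupled 1D Bose gases, which simulate the sine-Gordon model \cite{gritsev,schweigler}, Pr\"ufer \textit{et al.} \cite{pruefer} realized such a measurement by radiofrequency outcoupling. They took the relative phase from a fraction $p$ of the atoms and the number imbalance $N_-$ from the rest. The squeezing factor $\xi^2=\mathrm{Var}(N_-)/N$ was found to change as
\begin{equation}\label{eq:source}
\xi^2_{\rm out}=p+(1-p)\,\xi^2 ,
\end{equation}
which is the least noise that such a joint measurement can add.

The price is a loss of $pN$ atoms. It changes the system under study, and in Ref.~\cite{pruefer} it visibly slows the subsequent Josephson oscillations. That work points to the ultimate limits of outcoupling measurements, with their feedback and backaction, as an open question.

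Related problems have been solved in other settings. Measuring close to a dark port underlies the Dolinar receiver \cite{dolinar} and displaced-null estimation \cite{girotti}. Lumbreras, Terekhov and Tomamichel \cite{ltt} showed that a pure qubit state can be learned from $N$ individually measured copies with a total disturbance $O(\log^2N)$, and that $\Omega(\log N)$ is unavoidable. Their result has been extended to dimension $d$ \cite{lt}, where the order $d^2\log N$ was recently reported to be optimal for two-outcome projective tests \cite{laif}. These works concern product states and do not control the many-body state left behind. Weak and strong coherent-state measurements of a general spin state can be built from a continuous isotropic measurement \cite{shojaee,jackson}, but this needs an external probe coupled to all spin components.

In this letter we determine, up to a factor of four, the number of atoms that a quantum-limited outcoupling measurement has to remove. The result covers all input states, all measurement strengths and any fixed number of modes, and it includes the backaction. We borrow the idea of adaptive nulling from the works above. The main new ingredient is an inequality which forces every sufficiently precise counting scheme to have the ideal backaction as well. Our treatment is theoretical. We assume ideal counting, and operations that are fast compared with the dynamics of the gas.

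\textit{Mode-selective beamsplitter.---}
Let $\hat\Psi_{e,o}=(\hat\Psi_L\pm\hat\Psi_R)/\sqrt2$ be the even and odd fields of the double well. Their mean populations satisfy $n_e+n_o=N$. We want to measure
\begin{equation*}
\hat N_-=\!\int\! dz\,(\hat\Psi_e^\dagger\hat\Psi_o+{\rm h.c.}),\quad
\hat Y=\!\int\! dz\,(-i\hat\Psi_e^\dagger\hat\Psi_o+{\rm h.c.}),
\end{equation*}
where $\hat Y\simeq N\sin\hat\phi_-$ carries the relative phase. In a phase-locked junction the fluctuations reside in the odd mode, and the even mode only acts as a local oscillator. There is thus no need to outcouple both equally.

We outcouple from the two modes $u_\pm=(\sqrt q\,e\pm i\sqrt p\,o)/\sqrt2$ and record the atom counts $c_\pm$. A chosen mode can be addressed by a well-selective pulse between two rotations generated by tunneling and tilt. No fringe pattern has to be imaged. For every state, $(c_+-c_-)/\sqrt{pq}$ is an unbiased estimate of $\hat Y$. The imbalance of the trapped atoms, divided by $\sqrt{(1-p)(1-q)}$, is an unbiased estimate of $\hat N_-$. The variances added by the measurement are exactly (see Supplementary Information)
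\begin{equation}\label{eq:noise}
\nu_N=\frac{p\,n_e}{1-p}+\frac{q\,n_o}{1-q},\quad
\nu_Y=\frac{(1-p)n_e}{p}+\frac{(1-q)n_o}{q}.
\end{equation}
With $\mathcal R=p(1-q)/[q(1-p)]$, their product is
\begin{equation}\label{eq:product}
\nu_N\nu_Y=(n_e-n_o)^2+n_en_o\,(\mathcal R+\mathcal R^{-1}+2).
\end{equation}
The first term is the Arthurs--Goodman bound $|\langle[\hat N_-,\hat Y]\rangle|^2/4$, which holds for all unbiased joint measurements \cite{ak,ag}.

The choice $q=p$ gives back Eq.~\eqref{eq:source}. Now take $q=\ell/N$, with $\ell$ and $n_o$ fixed. For large $N$, Eq.~\eqref{eq:source} still holds, and the quantum limit is exceeded only by the relative amount $pn_o/[(1-p)\ell]$. The mean loss, however, is just $\ell+pn_o$. For $N=4000$, $p=0.3$, $n_o=1$ and $\ell=10$, Eq.~\eqref{eq:product} gives an excess of about $4\%$ at a loss of about $10$ atoms, instead of $1200$. Thermal excitations and large oscillations increase $n_o$ and remove this advantage. For such states the dark mode has to be found during the measurement.

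\textit{Quantum-limited operation for arbitrary states.---}
Consider $N$ atoms in $d$ modes. The junction has $d=2$, and a spatially resolved field has two modes per pixel. A phase-space point is a normalized mode $w\in\mathbb C^d$, taken up to a global phase. For $d=2$ it specifies a pair $(N_-,\phi_-)$. Let $\hat m_w$ count the atoms outside $w$. The ideal measurement of strength $0<p\le1$ has outcome $w$ and Kraus operators
\begin{equation}\label{eq:ideal}
\Lambda_w=Z^{-1/2}\,(1-p)^{\hat m_w/2},\qquad \int dw\,\Lambda_w^2=1,
\end{equation}
where $dw$ is the uniform probability measure.

This is the $N$-atom counterpart of the Gaussian joint measurement of position and momentum \cite{ak,andersen}, and for $d=2$ it belongs to the family of Refs.~\cite{shojaee,jackson}. At $p=1$ it samples the Husimi distribution exactly. At $p<1$ it is invertible and only partly collapses the state. If all atoms occupy a mode $\psi$, the error $x_w=1-|\ip w\psi|^2$ has a density proportional to $x^{d-2}(1-px)^N$. Integration by parts gives
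\begin{equation}\label{eq:idealerr}
\E\,x_w\le\frac{d-1}{pN}.
\end{equation}
This matches the optimum $(d-1)/(pN+d)$ for arbitrary measurements on $pN$ atoms \cite{massar,bruss}, although $\Lambda_w$ removes no atom.

We ask how well $\Lambda_w$ can be realized by a \textit{counting scheme}. Such a scheme has finitely many steps. Each step mixes the trapped modes linearly with finitely many empty modes, and counts the atoms in the latter. The settings may depend on random numbers and, as feedback, on earlier counts. Outcoupling followed by time-of-flight imaging belongs to this class. The scheme returns an outcome $w$ and leaves $N-k$ atoms in the trap.

Its \textit{cost} is the mean of $k$, maximized over input states. To define its \textit{error}, we formally put $k$ atoms back into the mode $w$, leaving all other modes untouched. The error is the trace distance between the resulting joint state of outcome and atoms and the one produced by Eq.~\eqref{eq:ideal}. It is maximized over all inputs, including those entangled with a reference, and so equals half the diamond distance.

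Our main result is the following. \textit{Fix $d\ge2$, $0<p\le1$ and $0<\varepsilon\le1/2$. Let $k_{\min}$ be the infimum of the cost over counting schemes with error at most $\varepsilon$. As $N\to\infty$,}
\begin{equation}\label{eq:main}
\begin{split}
k_{\min}&\le4(d-1)\ln N+O(1),\\
k_{\min}&\ge(1-\varepsilon-o(1))\,(d-1)\ln N .
\end{split}
\end{equation}
\textit{Without feedback the cost is at least $c_d\,pN$ for large $N$, where $c_d>0$ depends only on $d$.}

The $O(1)$ term depends on $d$, $p$ and $\varepsilon$. By letting $\varepsilon$ decrease slowly, one obtains vanishing error at cost $(4+o(1))(d-1)\ln N$. A linear loss as in Ref.~\cite{pruefer} is therefore unavoidable for fixed pulses that must work on all states, and feedback reduces it exponentially. All three bounds are proved in the Supplementary Information.

\textit{Feedback protocol.---}
Set $b=d-1$ and $\eta=\varepsilon^2/(5b)$. We apply $n=\lfloor pN\rfloor$ weak pulses. The controller stores a probability density on the modes $\psi$,
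\begin{equation}\label{eq:filter}
\tilde\pi(\psi)\propto\prod_u|\ip u\psi|^{2c_u}\,e^{-N|\ip u\psi|^2},
\end{equation}
where the product runs over all modes $u$ outcoupled so far and $c_u$ are their counts. This is only a rule for choosing settings, and no assumption on the true state is made. Let $1-V$ be the largest eigenvalue of $\bar\rho=\int d\psi\,\tilde\pi(\psi)\proj\psi$, and let $w$ be a corresponding eigenvector. Pulse $t$ outcouples the modes
\begin{equation}\label{eq:modes}
u_{jl}=\sqrt{\frac{b}{3JN}}\Big(v_j+\frac{s\,\zeta^l}{\sqrt b}\,w\Big),\quad
s^2=\frac{\lambda_tV}{1+2\lambda_tV}.
\end{equation}
Here $\zeta=e^{2\pi i/3}$ and $l=0,1,2$. The unit vectors $v_1,\dots,v_J$ form a tight frame orthogonal to $w$, specified below. For the junction $J=1$, and $v_1$ is the current dark mode. We take $\lambda_t=1$ for $t\le\eta n$ and $\lambda_t=1/\eta$ afterwards.

The sequence is aborted after any pulse at which the total count exceeds $N^{1/3}$. The outcome is the final $w$, and a last rotation of the trapped modes, also specified below, completes the measurement. The reference frame of the whole sequence is drawn uniformly at random.

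The local oscillator $s$ shrinks as the state is located. Pulse $t$ then removes of order $1/t$ atoms, which explains the logarithm. The larger value of $\lambda_t$ in the second stage brings the precision to the quantum limit at bounded extra cost.

\textit{Post-measurement state.---}
A precise outcome does not in general imply a gentle measurement. For counting schemes it does. After the last rotation, the Kraus operator of any record can lower $\hat m_w$ but never raise it. The part that preserves $\hat m_w$ is, up to small corrections, proportional to $\Lambda_w$. We show in Eq.~\eqref{eq:A} that the weight of the remaining part is bounded by the excess of the estimation error over the quantum limit. Reaching that limit thus enforces the ideal backaction. The random frame extends this statement from an average over inputs to every single input.

The trapped gas is left with the fluctuations prescribed by Eq.~\eqref{eq:ideal}, at a density reduced on average by a fraction $O(\ln N/N)$. This replaces the $30$--$40\%$ reduction responsible for the slowed dynamics in Ref.~\cite{pruefer}.

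\textit{Outlook.---}
We have shown that the vacuum noise of an outcoupling measurement does not have to come with a macroscopic atom loss. The single pulse needs only mode selection and atom counting, and appears closest to present experiments. The feedback protocol uses many fast pulses, and we have not analyzed imperfect detection or interactions during the sequence. Our bounds are asymptotic in $N$ at fixed $d$. The factor of four in Eq.~\eqref{eq:main} remains open, as does the case of a mode number growing with $N$, which is relevant for continuous monitoring of the sine-Gordon field.

\appendix
\section*{Supplementary Information}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\textit{Noise of the Single Pulse.---}
Write $Q=\mathrm{diag}(q,p)$ in the even--odd basis, so that $Q=\proj{u_+}+\proj{u_-}$. Each atom is either counted in one of the outputs $\pm$, with effect $\proj{u_\pm}$, or later found in well $L$ or $R$, with effect $\sqrt{1-Q}\,\proj{L,R}\sqrt{1-Q}$. These effects act trivially along $z$.

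Both estimates are sums of single-atom values. If such a value has first and second moment operators $O_1$ and $O_2$, the sum has mean $\langle\sum_iO_1^{(i)}\rangle$. Its variance is that of $\sum_iO_1^{(i)}$ plus $\langle\sum_i(O_2-O_1^2)^{(i)}\rangle$. For the imbalance, $O_1=\sigma_x$ and $O_2=(1-Q)/[(1-p)(1-q)]$. For the phase, $O_1=\sigma_y$ and $O_2=Q/(pq)$. This gives Eq.~\eqref{eq:noise}, and multiplying out gives Eq.~\eqref{eq:product}.

The mean number of trapped atoms is $N'=(1-q)n_e+(1-p)n_o$. Their squeezing factor is
\begin{equation*}
\xi^2_{\rm out}=1+(1-p)(1-q)\frac N{N'}(\xi^2-1).
\end{equation*}
This equals Eq.~\eqref{eq:source} for $q=p$, and tends to it for $n_o/N\to0$.

\textit{Kraus Operators of Counting Schemes.---}
Let $\mathcal H_N$ be the $N$-atom space and $h_N$ its dimension. For operators, $\|\cdot\|$ is the Hilbert--Schmidt norm. Constants $C,C_1$ depend only on $d$. We use the standard identities
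\begin{equation}\label{eq:res}
\begin{split}
h_N\!\int\! d\psi\,\proj\psi^{\otimes N}&=1,\\
h_N\!\int\! d\psi\;x_w\,\proj\psi^{\otimes N}&=\frac{\hat m_w+b}{N+d}.
\end{split}
\end{equation}

We refer all counted modes $u$ back to the initial time, so that an atom starting in $\psi$ reaches the detector for $u$ with amplitude $\ip u\psi$. It stays trapped with amplitude $T\psi$, where
\begin{equation*}
G:=T^\dagger T=1-\sum_u\proj u .
\end{equation*}
A record with $k$ counts and $M=N-k$ remaining atoms therefore has a Kraus operator $K:\mathcal H_N\to\mathcal H_M$ with
\begin{equation}\label{eq:K}
K\psi^{\otimes N}=P(\psi)\,(T\psi)^{\otimes M},\quad P(\psi)\propto\prod_u\ip u\psi^{c_u}.
\end{equation}
Suppose the input is $\psi^{\otimes N}$ with $\psi$ uniformly random. The record then has probability $\|K\|^2/h_N$, and the posterior density of $\psi$ is
\begin{equation}\label{eq:post}
\pi(\psi)\propto|P(\psi)|^2g(\psi)^M,\qquad g(\psi)=\langle\psi|G|\psi\rangle .
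\end{equation}
Let $g_1\ge\dots\ge g_d$ be the eigenvalues of $G$. For $L\ge k+d$ define
\begin{equation*}
\Theta=L+M(1-G/g_1),
\end{equation*}
with eigenvalues $\theta_i=L+Ma_i$, where $a_i=1-g_i/g_1$. Terms proportional to $M$ are dropped if $M=0$. We prove three inequalities, valid for any homogeneous polynomial $P$ of degree $k$.

(i) \textit{Triangular form.} Fix a mode $w$ and write $\psi=\psi_ww+\psi_\perp$. By the QR and polar decompositions there is a unitary $U$ with
\begin{equation}\label{eq:QR}
U^\dagger T\psi=(\alpha\psi_w+\ip\gamma{\psi_\perp})\,w+\Delta\psi_\perp ,
\end{equation}
where $\alpha\ge0$, $\gamma\perp w$, and $\Delta\ge0$ acts on $w^\perp$. For $w$ equal to the outcome, $U^\dagger$ is the last rotation of the protocol.

We have $\alpha^2=\langle w|G|w\rangle\le g_1$. Moreover $G-\Delta^2$ is positive and has rank at most one. By interlacing, the $i$th largest eigenvalue of $\Delta^2$ is at least $g_{i+1}$.

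Absorb $U^\dagger$ into $K$, and split $K$ into blocks $K_{m'm}$ that take $\hat m_w=m$ to $\hat m_w=m'$. The sector $m$ of $\psi^{\otimes N}$ is $\binom Nm^{1/2}\psi_w^{N-m}\psi_\perp^{\otimes m}$. The sector $m'$ of the right-hand side of Eq.~\eqref{eq:K} has degree at least $m'$ in $\psi_\perp$. Comparing degrees gives $K_{m'm}=0$ for $m'>m$, and for $m\le M$
\begin{equation}\label{eq:diag}
K_{mm}=P(w)\,\alpha^{M-m}\Big[\tbinom Mm\Big/\tbinom Nm\Big]^{1/2}\Delta^{\otimes m}.
\end{equation}

Regard $\|K_{m'm}\|^2/\|K\|^2$ as a probability distribution, and let $\omega$ be the weight of $m'\ne m$. Since $m-m'$ is a nonnegative integer, $\omega\le\langle m\rangle-\langle m'\rangle$. Equation~\eqref{eq:res} gives
\begin{align*}
\langle m\rangle&=(N+d)\,\E_\pi x_w-b,\\
\langle m'\rangle&=M\,\E_\pi\frac{|\Delta\psi_\perp|^2}{g(\psi)}\ge M\frac{g_d}{g_1}\,\E_\pi x_w .
\end{align*}
Hence
\begin{equation}\label{eq:A}
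0\le\omega\le\Big(N+d-M\frac{g_d}{g_1}\Big)\E_\pi x_w-b .
\end{equation}

(ii) \textit{Height of the posterior.} The diagonal part of $K$ maps $\psi^{\otimes N}$ to $P(w)\psi_w^k(\alpha\psi_ww+\Delta\psi_\perp)^{\otimes M}$, and its norm is at most $\|K\|$. If $\pi(w)>0$, this and the interlacing bound give
\begin{equation*}
\frac1{\pi(w)}\ge\int d\psi\,\Big(1-\sum_{i=2}^dx_i\Big)^k\Big(1-\sum_{i=2}^da_ix_i\Big)^M .
\end{equation*}
The $x_i$ are the populations of $\psi$ in the eigenbasis of $\Delta$, and they are uniformly distributed on a simplex. On the box $x_i\le1/(2b\theta_i)$, each of the two factors is at least $1/2$ by Bernoulli's inequality. For every $w$ we conclude that
\begin{equation}\label{eq:B}
\pi(w)\le C\prod_{i=2}^d\theta_i\le C\det\Theta .
\end{equation}

(iii) \textit{No mode is perfectly dark.} For every vector $u$,
\begin{equation}\label{eq:C}
\langle u|\Theta^{-1}|u\rangle\le\Big[1+\frac{4(k+d)^2}{L}\Big]\E_\pi|\ip u\psi|^2 .
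\end{equation}
To prove this, let $v$ be the unit vector along $\Theta^{-1}u$, and condition on the plane spanned by $v$ and $\psi$. Let $\varphi\perp v$ be a unit vector in that plane. The uniform measure on $\mathbb C^d$ conditions to the uniform measure on the plane, weighted by $|\ip\varphi\psi|^{2(d-2)}$. The conditional posterior is thus a two-mode posterior of the form \eqref{eq:post}, with a polynomial of degree $j-2$, where $j=k+d$.

Choose a basis of the plane in which the compression of $G$ is proportional to $\mathrm{diag}(1,1-a)$, with $a\ge0$. Let $u_1,u_2$ be the components of $u$ in this basis, and put $\tau=j+Ma$. Write $\E$ for the conditional mean and $y=\E|\ip u\psi|^2$. Equation~\eqref{eq:A} for two modes, with $w\perp u$, gives
\begin{equation*}
|u_1|^2+|u_2|^2\le\tau y .
\end{equation*}

After averaging over the relative phase, $x=|\psi_2|^2$ is distributed as a mixture of densities proportional to $x^i(1-x)^{j-2-i}(1-ax)^M$ with $0\le i\le j-2$. The last factor is nonincreasing, so $\E(1-x)\ge1/j$. The derivative of $x^{i+1}(1-x)^{j-2-i}(1-ax)^M$ has a nonnegative integral, so $Ma\,\E x\le j-1$. Hence $\tau\E x\le2j-1$. Averaging $|u_1\psi_1|^2\le2|\ip u\psi|^2+2|u_2\psi_2|^2$ now gives
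\begin{equation*}
|u_1|^2/j\le2y+2(2j-1)y=4jy .
\end{equation*}

The compression of $\Theta$ to the plane is at least $\mathrm{diag}(L,L+Ma)$. The Cauchy--Schwarz inequality therefore yields
\begin{align*}
\langle u|\Theta^{-1}|u\rangle=\frac{|\ip uv|^2}{\langle v|\Theta|v\rangle}
&\le\frac{|u_1|^2}L+\frac{|u_2|^2}{L+Ma}\\
&\le\Big(\frac{4j^2}L+1\Big)y .
\end{align*}
Averaging over the planes proves Eq.~\eqref{eq:C}.

\textit{Precision and Atom Cost of the Feedback.---}
Take an orthonormal basis $e_1,\dots,e_b$ of $w^\perp$. The $v_j$ are these vectors together with $(e_i+\chi e_{i'})/\sqrt2$ for $i<i'$ and $\chi^4=1$. They satisfy $(b/J)\sum_j\proj{v_j}=1_\perp$, and their projectors span the Hermitian operators on $w^\perp$. The effects of pulse $t$ add up to
\begin{equation}\label{eq:Bt}
B_t=\big(1_\perp+s^2\proj w\big)/N\le1/N .
\end{equation}
Hence $G_t=1-B_1-\dots-B_t\ge1-t/N$. With $T_t=\sqrt{G_t}$, the map
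\begin{equation*}
\phi\mapsto\big(T_tT_{t-1}^{-1}\phi,\ \{\langle u_{jl}|T_{t-1}^{-1}|\phi\rangle\}_{jl}\big)
\end{equation*}
is an isometry. It is thus a beamsplitter with empty auxiliary modes, and it realizes the pulse.

We first study an auxiliary \textit{Poisson model}, with expectation $\E_P$ and without the abort rule. In it $\psi$ is uniformly random. Given $\psi$ and the past, the counts $c_{jl}$ of a pulse are independent Poisson variables with means $N|\ip{u_{jl}}\psi|^2$. Equation~\eqref{eq:filter} is then the exact posterior. Write $\rho=\proj\psi$, and let
\begin{equation*}
W=\tfrac12\E_{\tilde\pi}\|\rho-\bar\rho\|^2=\tfrac12(1-\Tr\bar\rho^2)
\end{equation*}
be its variance. From $\Tr\bar\rho^2\le1-V$ and $\Tr\bar\rho^2\le(1-V)^2+V^2$ we get
\begin{equation}\label{eq:VW}
V\le2W,\qquad V\le W+V^2\le W+4W^2 .
\end{equation}

Consider one pulse with $\lambda=\lambda_t\ge1$. Given $\psi$, its mean total count is $y=s^2+(1-s^2)x_w\le1$. The posterior average $\bar y$ satisfies
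\begin{equation*}
\bar y\le(1+\lambda)V,\qquad \bar y/s^2\le1+1/\lambda+2V .
\end{equation*}
The vector $(\sqrt b/s)\sum_{jl}\zeta^{-l}c_{jl}v_j$ has mean $\psi_w^*\psi_\perp$ and mean square error $by/s^2$. It estimates the off-diagonal block of $\rho$. The sums $\sum_lc_{jl}$ have means $(b/J)\langle v_j|X|v_j\rangle$, where
\begin{equation*}
X=\proj{\psi_\perp}+s^2(1-x_w)1_\perp/b,\qquad \Tr X=y .
\end{equation*}
They give an unbiased linear estimate of $X$ with mean square error at most $Cy$. Since $s^2\le1/2$, the diagonal blocks of $\rho$ are affine functions of $X$ with bounded coefficients.

Altogether we have an unbiased estimate $\hat\rho$. Let $D$ be the mean of $\frac12\|\hat\rho-\rho\|^2$ over the posterior and the new counts. Then $D\le b\bar y/s^2+C\bar y$, and for some $C_1\ge1$
\begin{equation}\label{eq:D}
W+D\le\min\{C_1,\ b(1+1/\lambda)+C_1\lambda W\}.
\end{equation}
The new posterior mean is at least as accurate as the linear update $\bar\rho+(\hat\rho-\bar\rho)W/(W+D)$. This gives
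\begin{equation}\label{eq:rec}
\E_P[W_t\,|\,\text{past}]\le W_{t-1}-\frac{W_{t-1}^2}{W_{t-1}+D}.
\end{equation}

Put $\bar W_t=\E_PW_t$. Using the first entry of Eq.~\eqref{eq:D} and summing over $t$ gives $\sum_{t<n}\E_PW_t^2\le C_1$. With Jensen's inequality it also gives $1/\bar W_t\ge1/\bar W_{t-1}+1/C_1$, so that $\bar W_t\le C_1/(t+1)$. With the second entry, the subtracted term in Eq.~\eqref{eq:rec} is again convex in $W_{t-1}$. Jensen's inequality then gives
\begin{align*}
\frac1{\bar W_t}-\frac1{\bar W_{t-1}}&\ge\frac1{b(1+1/\lambda_t)+C_1\lambda_t\bar W_{t-1}}\\
&\ge\frac{\lambda_t}{b(1+\lambda_t)}-\frac{C_1^2\lambda_t}t .
\end{align*}
Summing, we find $1/\bar W_t\ge t/(2b)-O(\ln(t+1))$. Because $\eta/2+(1-\eta)/(1+\eta)\ge1/(1+2\eta)$ for $\eta\le1/6$, we also find
\begin{equation}\label{eq:prec}
pN\,\bar W_n\le b(1+2\eta)+o(1).
\end{equation}

By Eq.~\eqref{eq:VW}, the mean count is
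\begin{equation}\label{eq:cost}
\begin{split}
\E_Pk&\le\sum_{t=1}^n(1+\lambda_t)\big(\bar W_{t-1}+4\E_PW_{t-1}^2\big)\\
&\le4b\ln N+O(1).
\end{split}
\end{equation}
The logarithm comes from $t\le\eta n$, where $\bar W_t\le2b/t+O(t^{-2}\ln(t+1))$. The later pulses contribute $O(1)$, since $\sum_{\eta n<t\le n}1/t$ is bounded.

We now restore the abort rule, which can only lower $k$. We compare with the true experiment on $\psi^{\otimes N}$, for uniform $\psi$, and write $\E_N$ for its expectation. For given $\psi$ and a record with $k\le N$, the ratio of the true probability to the Poisson probability is
\begin{equation}\label{eq:ratio}
\frac{N!}{(N-k)!\,N^k}\,g^{N-k}e^{N(1-g)}\le e^{k^2/N},
\end{equation}
where $g=g(\psi)$. The bound follows by maximizing at $g=1-k/N$.

For $k\le2N^{1/3}$ the ratio is at most $1+O(N^{-1/3})$. A larger $k$ requires $j>N^{1/3}$ counts in the last pulse, and then $k\le2j$. A given pulse yields $j$ counts with Poisson probability at most $1/j!$. Such records therefore contribute at most $N\sum_{j>N^{1/3}}2j\,e^{2j}/j!=o(1)$ to $\E_Nk$ and to the total probability. It follows that
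\begin{equation}\label{eq:costN}
\E_Nk\le4b\ln N+O(1),
\end{equation}
and that events of vanishing Poisson probability have vanishing true probability.

\textit{Backaction and Extension to All States.---}
From now on $w$ is the final outcome and $B=1-G$. Call a record \textit{good} if it is not aborted, $V_n\le N^{-1/2}$ and $\langle w|B|w\rangle\le N^{-1/2}$. Since $0\le B\le1$, the triangle inequality gives
\begin{equation*}
\langle w|B|w\rangle\le2\langle\psi|B|\psi\rangle+4x_w .
\end{equation*}
In the Poisson model the right-hand side has mean $2\E_Pk/N+4\E_PV_n=O(\ln N/N)$. By Markov's inequality, a record is good with probability $1-o(1)$ in that model, and hence also in the true experiment.

On a good record, Eq.~\eqref{eq:Bt} shows that $n/N-B$ is a positive operator with trace at most $n/N$. Its expectation in $w$ is at least $n/N-N^{-1/2}$. Thus, uniformly over good records,
\begin{equation*}
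G=1-p+p\proj w+o(1).
\end{equation*}
It follows that $\alpha\to1$, $\Delta\to\sqrt{1-p}\;1_\perp$, and $N+d-Mg_d/g_1=(p+o(1))N$. On these records we also have $V_n\le(1+o(1))W_n$. We average Eq.~\eqref{eq:A} over good records and use Eqs.~\eqref{eq:ratio} and \eqref{eq:prec}:
\begin{equation}\label{eq:omega}
\begin{split}
\E_N[1_{\rm good}\,\omega]&\le(1+o(1))\,pN\,\E_P[1_{\rm good}V_n]-b+o(1)\\
&\le2b\eta+o(1).
\end{split}
\end{equation}

Let $A:\mathcal H_N\to\mathcal H_N$ be $K$ followed by putting $k$ atoms back into $w$. This isometry preserves the blocks labeled by $m'$. Define
\begin{equation*}
f=\frac{|\Tr\Lambda_wA|}{\|\Lambda_w\|\,\|A\|}.
\end{equation*}
On good records the blocks \eqref{eq:diag}, with the common factor $P(w)\alpha^M$ removed, tend to $(1-p)^{m/2}$ times the identity. For large $N$ their operator norms are bounded by $r^m$ with a fixed $r<1$, and their dimensions grow polynomially in $m$. The convergence therefore holds in Hilbert--Schmidt norm. Since $\Lambda_w$ is block diagonal, $f=(1-o(1))\sqrt{1-\omega}$ uniformly on good records. Equation~\eqref{eq:omega} gives
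\begin{equation}\label{eq:F}
F:=\E_Nf\ge1-2b\eta-o(1).
\end{equation}

It remains to include the random frame, which is the usual covariance argument \cite{holevo}. Label the records in a fixed frame by $\kappa$. In the frame $R\in SU(d)$ the Kraus operators are $A_{R\kappa}=\hat RA_\kappa\hat R^\dagger$, where $\hat R$ represents $R$ on $\mathcal H_N$. Define comparison operators
\begin{equation*}
A^0_{R\kappa}=e^{i\vartheta_\kappa}\,h_N^{-1/2}\|A_\kappa\|\;\Lambda_{Rw_\kappa},
\end{equation*}
with phases that make $\Tr A^{0\dagger}_{R\kappa}A_{R\kappa}$ nonnegative. The weights $\|A_\kappa\|^2/h_N$ sum to one, and $Rw_\kappa$ is uniform for each $\kappa$. If only the outcome $Rw_\kappa$ is kept, the $A^0_{R\kappa}$ thus realize exactly the ideal measurement \eqref{eq:ideal}.

The representation on $\mathcal H_N$ is irreducible and $\|\Lambda_w\|^2=h_N$. Schur's lemma gives
\begin{equation*}
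\int dR\sum_\kappa A^{0\dagger}_{R\kappa}A_{R\kappa}=F\cdot1 .
\end{equation*}
The isometric dilations of the two measurements therefore produce states with overlap $F$ from every pure input, with any reference system. The error is at most
\begin{equation*}
\sqrt{1-F^2}\le2\sqrt{b\eta}+o(1),
\end{equation*}
which is below $\varepsilon$ for large $N$. Schur's lemma also gives $\int dR\sum_\kappa k_\kappa A^\dagger_{R\kappa}A_{R\kappa}=\E_Nk\cdot1$. Equation~\eqref{eq:costN} is thus the cost for every input, which proves the upper bound in Eq.~\eqref{eq:main}.

\textit{Lower Bounds on the Atom Loss.---}
Take any counting scheme with error at most $\varepsilon$, and apply it to $\psi^{\otimes N}$ with $\psi$ uniform. The resulting mean count $\bar k$ is at most the cost. By Eq.~\eqref{eq:idealerr} and Markov's inequality,
\begin{equation}\label{eq:succ}
\Pr(x_w\le\delta)\ge1-\varepsilon-\frac b{pN\delta}.
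\end{equation}
The set $x_w\le\delta$ has measure $\delta^b$, so Eq.~\eqref{eq:B} gives
\begin{equation}\label{eq:cond}
\Pr(x_w\le\delta\,|\,\text{record})\le C\delta^b\prod_{i=2}^d\theta_i\le C\delta^b\det\Theta .
\end{equation}

Suppose first that there is no feedback. Then $G$ does not depend on the counts, and $\bar k=N\,\E\Tr(1-G)/d$. Choose $L=k+d$, so that $\theta_i\le\tau:=k+d+N\Tr(1-G)$. The left-hand side of Eq.~\eqref{eq:cond} is at most $\min\{1,C(\delta\tau)^b\}\le C^{1/b}\delta\tau$. For $\delta=4b/(pN)$, Eq.~\eqref{eq:succ} gives
\begin{equation*}
\tfrac14\le C^{1/b}\,\delta\,\big[(d+1)\bar k+d\big].
\end{equation*}
Hence $\bar k\ge c_d\,pN$ for large $N$.

Now allow feedback. We may assume $\bar k\le b\ln N$, since otherwise there is nothing to prove. We refine each step into a continuous process. Its modes $u$ are opened one after another, with $G\to G-\sigma\proj u$ for $\sigma\in[0,1]$, and each counted atom receives an independent uniform time stamp. Given the counts, the stamps are independent of $\psi$, so they do not change the final posterior. At every intermediate time the posterior has the form \eqref{eq:post}. The next count arrives at the rate
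\begin{equation*}
\Gamma=M\,\E_\pi\frac{|\ip u\psi|^2}{g(\psi)}\ge\frac M{g_1}\,\E_\pi|\ip u\psi|^2 .
\end{equation*}

Fix $L=\ln^5N$, and stop the process if $k$ reaches $\lceil\ln^2N\rceil$. Stopping has probability $O(1/\ln N)$. A count lowers $M$ and hence cannot increase $\det\Theta$. Between counts $g_1$ is Lipschitz and nonincreasing, so $d\Theta/d\sigma\le M\proj u/g_1$ almost everywhere. Equation~\eqref{eq:C} then gives
\begin{equation*}
\frac d{d\sigma}\ln\det\Theta\le\frac M{g_1}\langle u|\Theta^{-1}|u\rangle\le(1+o(1))\,\Gamma .
\end{equation*}
The expected integral of $\Gamma$ is the expected number of counts, which is at most $\bar k$. Initially $\Theta=L$. At the end of the stopped process we therefore have
\begin{equation}\label{eq:pot}
\E\ln\det\Theta\le d\ln L+(1+o(1))\,\bar k .
\end{equation}

Finally choose $\delta=\ln N/N$. By Eq.~\eqref{eq:succ}, $x_w\le\delta$ holds with probability at least $1-\varepsilon-o(1)$. Stopped records contribute $o(1)$ to this probability. By Eq.~\eqref{eq:cond}, so do records with $\det\Theta\le\delta^{-b}/\ln N$. With probability at least $1-\varepsilon-o(1)$ we thus have
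\begin{equation*}
\ln\det\Theta\ge b\ln N-O(\ln\ln N).
\end{equation*}
Since $\ln\det\Theta\ge0$ always, Eq.~\eqref{eq:pot} yields $\bar k\ge(1-\varepsilon-o(1))\,b\ln N$. This is the lower bound in Eq.~\eqref{eq:main}.

\begin{thebibliography}{99}
\bibitem{kunkel} P.~Kunkel \textit{et al.}, Phys. Rev. Lett. \textbf{123}, 063603 (2019).
\bibitem{gritsev} V.~Gritsev, A.~Polkovnikov, and E.~Demler, Phys. Rev. B \textbf{75}, 174511 (2007).
\bibitem{schweigler} T.~Schweigler \textit{et al.}, Nature \textbf{545}, 323 (2017).
\bibitem{pruefer} M.~Pr\"ufer, Y.~Minoguchi, T.~Zhang, Y.~Kuriatnikov, V.~Marupaka, and J.~Schmiedmayer, Quantum-limited generalized measurement for tunnel-coupled condensates, arXiv:2408.07002.
\bibitem{dolinar} S.~J.~Dolinar, MIT Res. Lab. Electron. Quart. Prog. Rep. \textbf{111}, 115 (1973).
\bibitem{girotti} F.~Girotti, A.~Godley, and M.~Gu\c{t}\u{a}, Optimal estimation of pure states with displaced-null measurements, arXiv:2310.06767.
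\bibitem{ltt} J.~Lumbreras, M.~Terekhov, and M.~Tomamichel, Learning pure quantum states (almost) without regret, arXiv:2406.18370.
\bibitem{lt} J.~Lumbreras and M.~Tomamichel, Learning pure quantum states in any dimension (almost) without regret, arXiv:2605.09019.
\bibitem{laif} S.~Senge, LAIF: Autoresearch for the rest of us, arXiv:2612.01141, Sec.~10.30.23.
\bibitem{shojaee} E.~Shojaee, C.~S.~Jackson, C.~A.~Riofr\'io, A.~Kalev, and I.~H.~Deutsch, Phys. Rev. Lett. \textbf{121}, 130404 (2018).
\bibitem{jackson} C.~S.~Jackson and C.~M.~Caves, Simultaneous measurements of noncommuting observables. Positive transformations and instrumental Lie groups, arXiv:2306.06167.
\bibitem{ak} E.~Arthurs and J.~L.~Kelly, Bell Syst. Tech. J. \textbf{44}, 725 (1965).
\bibitem{ag} E.~Arthurs and M.~S.~Goodman, Phys. Rev. Lett. \textbf{60}, 2447 (1988).
\bibitem{andersen} U.~L.~Andersen, M.~Sabuncu, R.~Filip, and G.~Leuchs, Phys. Rev. Lett. \textbf{96}, 020409 (2006).
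\bibitem{massar} S.~Massar and S.~Popescu, Phys. Rev. Lett. \textbf{74}, 1259 (1995).
\bibitem{bruss} D.~Bru{\ss} and C.~Macchiavello, Phys. Lett. A \textbf{253}, 249 (1999).
\bibitem{holevo} A.~S.~Holevo, \textit{Probabilistic and Statistical Aspects of Quantum Theory} (North-Holland, Amsterdam, 1982).
\end{thebibliography}

\end{document}
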